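\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\dd{\mathrm{d}}
\def\id{\mathrm{id}}
\def\Tr{\mathrm{Tr}}
\def\Mat{\mathrm{Mat}}
\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\EE{\mathcal{E}}
\def\sk{\vspace{2mm}}

\title{\Large Nonassociative geometry up to homotopy:\\[1mm]
Gauge symmetry and action functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We construct nonabelian gauge theory, to all orders in the deformation parameter, for an arbitrary unital star product on a manifold. Neither associativity nor a Jacobi identity is assumed. We show that the star product extends to a local $A_\infty$-algebra of differential forms. This gives a curvature with an exact Bianchi identity, gauge transformations which close off shell and are unique up to redefinitions, and a Seiberg-Witten map. The main theorem completes nonassociative action functionals to gauge invariant ones, by terms which vanish if the functional is already invariant. We obtain Yang-Mills actions for all star products, and Einstein-Cartan actions with exact local Lorentz symmetry for all cochain twists and all bracketings.
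\end{abstract}

\paragraph*{Keywords:} nonassociative geometry, cochain twists, $A_\infty$-algebras, Seiberg-Witten maps
\paragraph*{MSC 2020:} 16E45, 53D55, 81T75, 83C65

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
Closed strings in non-geometric flux backgrounds~\cite{BP,Lust}, and open strings in the presence of $H$-flux~\cite{CS}, probe spaces on which the product of functions is neither commutative nor associative. For constant $R$-flux this product comes from a cochain twist~\cite{MSS}. Barnes, Schenkel and Szabo~\cite{BSS} developed connections and curvature for all such twists, and used them to propose actions for Einstein-Cartan gravity and, in~\cite{BSS2}, for Yang-Mills theory. What these field theories lack is a gauge symmetry. For a matrix-valued one-form $A$, the field strength $F_\star=\dd A+A\star A$ satisfies
\begin{equation}\label{eqn:anomaly}
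\dd F_\star+A\star F_\star-F_\star\star A=A\star(A\star A)-(A\star A)\star A
\end{equation}
in place of the Bianchi identity. The same associator prevents the transformations $\delta A=\dd\lambda+A\star\lambda-\lambda\star A$ from closing, and from preserving the action. A failure of the Bianchi identity is already recorded in~\cite{BSS}, which ends with the problem of how its Lagrangian should be bracketed to give a reasonable theory. In this paper we repair all three defects, for every star product, in every rank and to all orders, by adding local terms of higher degree in the gauge field.
\sk

Invariant actions are known for large classes of associative twists, both in gauge theory~\cite{SW,MvT,BorsatoMeier} and in gravity~\cite{AC}, and Seiberg-Witten maps are known for Poisson manifolds~\cite{JSW}. The Riemannian geometry of~\cite{ADS} and the braided field theories of~\cite{DGRS} rest on a different notion of symmetry, which acts through a deformed Leibniz rule. Cornalba and Schiappa~\cite{CS} suggested that nonassociative star products should be governed by homotopy algebras. The $L_\infty$-bootstrap of Blumenhagen, Brunner, Kupriyanov and L\"ust~\cite{BBKL} turned this into a programme for constructing Chern-Simons and Yang-Mills theories, and carried it out for $U(1)$ to second order; the question of uniqueness was raised in~\cite{BBKT}. All-orders results in the semi-classical approximation were obtained in~\cite{Kup,KS}, and actions for Poisson brackets in~\cite{KSS,Kurkov}. The closest earlier result is due to Kupriyanov, Oliveira, Sharapov and Vassilevich~\cite{KOSV}, who constructed $U(1)$ gauge transformations of gauge and matter fields for any star product on $\bbR^m$. Their $L_\infty$-algebra consists of functions and one-forms, so it contains neither curvature nor dynamics. An $A_\infty$-refinement, which is what allows one to pass to matrices, is proposed in~\cite{KS,KOSV} but not constructed there.
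\sk

Our methods combine several known ideas. We use the obstruction theory of $A_\infty$-algebras~\cite{Stasheff,Kadeishvili}, the dictionary between homotopy algebras and gauge theories~\cite{HZ,BBKT}, and the contractible pairs of local BRST cohomology~\cite{BBH}, which were used to explain the Seiberg-Witten map in~\cite{BGH}. The observation that unitality removes the obstructions to the bootstrap is taken from~\cite{KOSV}.
\sk

In Section~\ref{sec:prelim} we single out a class of multidifferential operators on forms, which we call tame, and prove a vanishing result for their cohomology. Tameness is the condition that later makes gauge transformations close off shell.
\sk

In Section~\ref{sec:products} we extend the deformed exterior product to a tame $A_\infty$-algebra (Theorem~\ref{theo:Ainfty}), and we construct a tame isomorphism to it from the classical de~Rham algebra (Theorem~\ref{theo:Phi}). Both are given by explicit recursions, which terminate at each order in $\hbar$.
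\sk

In Section~\ref{sec:connections} we derive the Seiberg-Witten map, the Bianchi identity and the closure of gauge transformations (Theorems~\ref{theo:SW} and~\ref{theo:Bianchi}). In rank at least two, the gauge algebra is independent of the gauge field exactly when the product of functions is associative. We also prove that the gauge transformations are unique up to redefinitions of fields and parameters (Theorem~\ref{theo:unique}).
\sk

Finally, Section~\ref{sec:actions} contains the main theorem (Theorem~\ref{theo:main}), which projects action functionals onto gauge invariant ones and bounds the correction by the original failure of invariance. We apply it to Yang-Mills theory and to the Einstein-Cartan Lagrangian of~\cite{BSS}. Every bracketing of that Lagrangian can be made locally Lorentz invariant (Theorem~\ref{theo:EC}), by a procedure which leaves the associative theory of~\cite{AC} unchanged. All results are formal in $\hbar$. As in~\cite{AC}, the twist is a background, and we do not claim that diffeomorphisms are gauge symmetries of this completion. Pure gravity has a second completion for which they are, but it is equivalent to the classical theory (Proposition~\ref{propo:covariant}).

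\section{\label{sec:prelim}Homological preliminaries}
Let $M$ be an oriented manifold of dimension $m\geq1$ and let $\Omega=\bigoplus_p\Omega^p$ be its complex-valued differential forms. We fix a torsion-free affine connection on $M$, whose only role is to supply normal coordinates at each point. On $\bbR^m$ we take the flat connection. Operations on formal power series in $\hbar$ are understood to be $\bbC[[\hbar]]$-multilinear.

\subsection{Star calculi}
\begin{defi}
A star calculus on $M$ is a product
\begin{equation}
\alpha\star\beta=\alpha\wedge\beta+\sum_{k\geq1}\hbar^k\,C_k(\alpha,\beta)
\end{equation}
on $\Omega[[\hbar]]$, with bidifferential operators $C_k:\Omega^p\otimes\Omega^q\to\Omega^{p+q}$, for which $1$ is a unit and $\dd$ satisfies the graded Leibniz rule. It is Hermitian if $\overline{\alpha\star\beta}=(-1)^{pq}\,\overline\beta\star\overline\alpha$, where $\overline\hbar=\hbar$.
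\end{defi}

Associativity is not required. By a star product we mean a unital product of the same form on $\Omega^0[[\hbar]]$. We shall see in Proposition~\ref{propo:extension} that every star product extends to a star calculus.

\begin{ex}\label{ex:twist}
Let $H=U\mathrm{Vec}(M)$ act on $\Omega$ by Lie derivatives and let $\mathcal F=1\otimes1+O(\hbar)$ be a normalized cochain twist in $(H\otimes H)[[\hbar]]$. Then $\star=\wedge\circ\mathcal F^{-1}$ is a star calculus, because Lie derivatives commute with $\dd$. These are the twisted calculi of~\cite{BSS}. The $R$-flux twist~\cite{MSS}, \cite[Example~2.2]{BSS2} lives on phase space with coordinates $(x^i,p_i)$. It is built from the vector fields $\partial_i=\partial/\partial x^i$, $\partial/\partial p_i$ and $p_i\,\partial_j-p_j\,\partial_i$. Its calculus is associative modulo $\hbar^2$, and on functions
\begin{equation}\label{eqn:Rflux}
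(f_1\star f_2)\star f_3-f_1\star(f_2\star f_3)=\tfrac{\hbar^2}{2}\,R^{ijk}\,\partial_if_1\,\partial_jf_2\,\partial_kf_3+O(\hbar^3)~,
\end{equation}
with $R^{ijk}$ constant and antisymmetric. For compactly supported forms it satisfies~\cite{MSS,BSS2}
\begin{equation}\label{eqn:cyclic}
\int\alpha\star\beta=\int\alpha\wedge\beta~,\qquad\int(\alpha\star\beta)\star\gamma=\int\alpha\star(\beta\star\gamma)~.
\end{equation}
\end{ex}

\subsection{Local cochains}
Let $W$ be a second copy of $\Omega$, which will contain the matter fields, and put $V=\Omega\oplus W$. We grade $V$ by $|\alpha|=p-1$ for $\alpha\in\Omega^p$, and by $|w|=-1$ for every $w\in W$, whatever its form degree. The differential is declared to be zero on $W$. Given a star calculus, we let $\Omega^0$ multiply $W$ from both sides by $\star$, and we set all other products involving $W$ to zero. The unit and the Leibniz rule persist on $V$. So does associativity modulo $\hbar^s$, if it holds on $\Omega$. We put
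\begin{equation}
b_1(v)=\dd v~,\qquad b_2(u,v)=(-1)^{|u|}\,u\star v~,
\end{equation}
and we write $b_2^0$ for the value of $b_2$ at $\hbar=0$.
\sk

A cochain of arity $n$ is a multidifferential operator $P:V^{\otimes n}\to V$, or a formal power series of such operators, whose nonzero components are of two kinds: either all arguments and the value lie in $\Omega$, or exactly one argument and the value lie in $W$. An operator has order at most $s$ if each of its terms contains at most $s$ derivatives in total. Operators of negative order are zero. Cochains are composed by
\begin{equation}
(P\circ Q)(v_1,v_2,\dots)=\sum_{i\geq0}(-1)^{|Q|\,(|v_1|+\cdots+|v_i|)}\,P\big(v_1,\dots,v_i,Q(v_{i+1},\dots),\dots\big)~.
\end{equation}
The graded commutator of $\circ$ is a graded Lie bracket, and $\partial:=[b_1,\,\cdot\,]$ is a differential. The Leibniz rule reads $\partial b_2=0$, while
\begin{equation}\label{eqn:b2b2}
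(b_2\circ b_2)(u,v,w)=(-1)^{|v|}\,\big(u\star(v\star w)-(u\star v)\star w\big)~.
\end{equation}

\begin{defi}
A component of a cochain has level $q$ if it takes values in $\Omega^q$, and level $0$ if it takes values in $W$. A cochain is tame if its components of level $q$ vanish whenever an argument lies in $\Omega^p$ with $p>\max(q,1)$. It is normalized if it vanishes whenever an argument equals $1\in\Omega^0$.
\end{defi}

The cochains $b_1$ and $b_2$ are tame. Substituting tame cochains into a tame cochain gives a tame cochain.

\subsection{A contracting homotopy}
\begin{lem}\label{lem:h}
Let $n\geq2$ and $j\geq1$. There is a linear map $h$ from tame normalized cochains of arity $n$ and degree $j$ to those of arity $n$ and degree $j-1$, with the following properties:
\begin{itemize}
\item[(i)] If $\partial P=0$, then $\partial hP=P$.
\item[(ii)] If $P$ has order at most $s$, then $hP$ has order at most $s-1$.
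\item[(iii)] The $\Omega^0$-valued part of $hP$ depends only on the $\Omega^0$-valued part of $P$.
\end{itemize}
\end{lem}
\begin{proof}
Fix $z\in M$. Let $J^p$ and $J(W)$ be the spaces of infinite jets at $z$ of elements of $\Omega^p$ and $W$. In normal coordinates $y$ centred at $z$, let $\eta=y^i\,\partial/\partial y^i$. On $p$-forms whose coefficients are homogeneous of degree $l$ we set $K=\iota_\eta/(p+l)$ for $p\geq1$, and we set $K=0$ on $J^0$ and $J(W)$. By Cartan's formula, $\dd K+K\dd=\id$ on the complex $J^0/\bbC\to J^1\to J^2\to\cdots$. For $r\geq1$ consider the truncated complex
\begin{equation}
L_r=\big(J^0/\bbC\longrightarrow J^1\longrightarrow\cdots\longrightarrow J^r\big)\oplus J(W)~.
\end{equation}
On it, $\pi:=\id-\dd K-K\dd$ is a chain map which vanishes except on $J^r\oplus J(W)$. Let $K_n$ be the average of $\sum_i\pi^{\otimes(i-1)}\otimes K\otimes\id^{\otimes(n-i)}$ over conjugation by all permutations of the factors, with Koszul signs. Then
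\begin{equation}\label{eqn:Kn}
\dd K_n+K_n\dd=\id-\pi^{\otimes n}\qquad\text{on }L_r^{\otimes n}~.
\end{equation}

Let $P$ be tame and normalized. The value at $z$ of its part of level $q$ is a multilinear map $P_z$ on $L_r$, where $r=\max(q,1)$. We define the part of level $q$ of $\kappa P$ by $(\kappa P)_z=(-1)^{|P|}\,P_z\,K_n$. Normal coordinates depend smoothly on $z$, so $\kappa P$ is again a tame normalized cochain.
\sk

Write $\partial=\partial'+\partial''$, where $\partial'P=b_1\circ P$ and $\partial''P=-(-1)^{|P|}\,P\circ b_1$. The map $\partial''$ preserves the level and acts separately at each point. By (\ref{eqn:Kn}),
\begin{equation}
\big((\partial''\kappa+\kappa\,\partial'')P\big)_z=P_z-P_z\,\pi^{\otimes n}~.
\end{equation}
The last term involves only components of $P$ all of whose arguments in $\Omega$ are $r$-forms. If such a component is $W$-valued, it has degree $0$. If it is $\Omega^q$-valued, it has degree $q-1-n\,(r-1)\leq0$. Hence this term vanishes when $|P|\geq1$.
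\sk

In positive degrees we therefore have $T:=\partial\kappa+\kappa\,\partial=\id+\nu$, with $\nu=\partial'\kappa+\kappa\,\partial'$. The map $\nu$ raises the level, so $\nu^{m+1}=0$ and $T$ is invertible. We put
\begin{equation}
h:=\kappa\,T^{-1}=\kappa\,\sum_{i=0}^m(-\nu)^i~.
\end{equation}
Since $T$ commutes with $\partial$, the cochain $T^{-1}P$ is closed if $P$ is, and then $P=T\,T^{-1}P=\partial hP$. This proves (i). The map $K$ raises the order of vanishing at $z$ by one and $\pi$ does not lower it, so $\kappa$ lowers the order of a cochain by one. As $\partial'$ raises it by at most one, we get (ii). Item (iii) holds because $\nu$ raises the level.
\end{proof}

\begin{propo}\label{propo:extension}
Every star product on $M$ is the restriction to functions of a star calculus.
\end{propo}
\begin{proof}
At each point $z$, expand forms in normal coordinates centred at $z$ and define their product at $z$ to be $\sum_{I,J}(\alpha_I\star\beta_J)(z)\,\dd y^I\wedge\dd y^J$. This is a unital bidifferential deformation of $\wedge$. Let $\widetilde b_2$ be the corresponding cochain on $\Omega$. Then $\partial\widetilde b_2=\partial(\widetilde b_2-b_2^0)$ is tame, normalized, closed and $O(\hbar)$. It raises the total form degree, so it has no $\Omega^0$-valued part. By Lemma~\ref{lem:h}, the cochain $\widetilde b_2-h\,\partial\widetilde b_2$ defines a unital product which satisfies the Leibniz rule and agrees with $\star$ on functions.
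\end{proof}

For the Moyal product on $\bbR^m$ this is the usual componentwise extension.

\section{\label{sec:products}Higher products}
From now on we fix a star calculus. In this section we show that its associator is controlled by a coherent system of local homotopies, and we compare the resulting structure with the classical calculus. We call a sequence of cochains $(P_n)$ finite if, for every $k$, only finitely many $P_n$ are nonzero modulo $\hbar^k$.

\subsection{Homotopy associativity}
\begin{theo}\label{theo:Ainfty}
The recursion
\begin{equation}
b_n:=-h\,O_n~,\qquad O_n:=\sum_{i=2}^{n-1}b_i\circ b_{n+1-i}\qquad(n\geq3)
\end{equation}
defines tame normalized cochains $b_n$ of arity $n$ and degree $1$, with the following properties:
\begin{itemize}
\item[(i)] The sum $b=b_1+b_2+b_3+\cdots$ is an $A_\infty$-structure, i.e.\ $b\circ b=0$.
\item[(ii)] The sequence $(b_n)$ is finite.
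\item[(iii)] If the calculus is associative modulo $\hbar^s$, then $b_n=O(\hbar^s)$ for all $n\geq3$.
\item[(iv)] If $\star$ is associative on functions, then $b_n$ has no $\Omega^0$-valued part for $n\geq3$.
\end{itemize}
\end{theo}
\begin{proof}
The equation $b\circ b=0$ holds in arities $1$ and $2$, and in arity $n\geq3$ it reads $\partial b_n+O_n=0$. Suppose that it has been solved in all arities less than $n$. The cochain $O_n$ is tame and of degree $2$. By Lemma~\ref{lem:h} it suffices to show that it is normalized and closed.
\sk

For $n=3$, normalization follows from (\ref{eqn:b2b2}). For $n\geq4$, set one argument equal to $1$. A term of $O_n$ can then be nonzero only if this argument enters $b_2$. There are exactly two such terms, and they cancel because
\begin{equation}\label{eqn:unit}
b_2(1,v)=-v~,\qquad b_2(v,1)=(-1)^{|v|}\,v~.
\end{equation}
Next let $b'=b_1+\cdots+b_{n-1}$. Then $b'\circ b'$ vanishes in arities less than $n$ and equals $O_n$ in arity $n$. The part of arity $n$ of the Jacobi identity $[b',[b',b']]=0$ gives $\partial O_n=0$. This proves (i).
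\sk

For (ii), fix $l$ and choose an integer $c$ such that $C_k$ has order at most $c\,k$ for all $k\leq l$. Orders add under composition. By induction and Lemma~\ref{lem:h}~(ii), for $k\leq l$ the coefficient of $\hbar^k$ in $b_n$ has order at most $c\,k-n+2$. It therefore vanishes for $n>c\,k+2$.
\sk

Item (iii) follows by induction from (\ref{eqn:b2b2}). For (iv), the $\Omega^0$-valued part of $O_3$ is the associator of functions. For $n\geq4$, each term in the $\Omega^0$-valued part of $O_n$ contains the $\Omega^0$-valued part of some $b_i$ with $3\leq i<n$. Now use induction and Lemma~\ref{lem:h}~(iii).
\end{proof}

\begin{rem}
Higher products are in general needed even for associative star products, because there are curvature obstructions to extending these to associative calculi~\cite{Hawkins,BeggsMajid}.
\end{rem}

\subsection{Comparison with the classical calculus}
\begin{theo}\label{theo:Phi}
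Put $\Phi_1=\id$. The recursion
\begin{equation}
\Phi_n:=h\,U_n~,\qquad U_n:=\Phi_{n-1}\circ b_2^0-\sum_{r\geq2}\ \sum_{i_1+\cdots+i_r=n}b_r\,(\Phi_{i_1}\otimes\cdots\otimes\Phi_{i_r})\qquad(n\geq2)
\end{equation}
defines a finite sequence of tame normalized cochains $\Phi_n=O(\hbar)$ of degree $0$. They satisfy $\partial\Phi_n=U_n$, i.e.\ $\Phi$ is an $A_\infty$-isomorphism from $b^0:=b_1+b_2^0$ to $b$.
\end{theo}
\begin{proof}
Suppose that the equations hold in arities less than $n$. The cochain $U_n$ is tame and of degree $1$. It is normalized: this is clear for $U_2=b_2^0-b_2$, and for $n\geq3$ the only two terms which survive the insertion of $1$ cancel by (\ref{eqn:unit}).
\sk

Regard $b^0$ and $b$ as square-zero coderivations of the reduced tensor coalgebra of $V$, and let $\Phi'$ be the coalgebra map with components $\Phi_1,\dots,\Phi_{n-1}$. Then $\Theta=\Phi'\,b^0-b\,\Phi'$ is a coderivation along $\Phi'$. By the induction hypothesis it vanishes on tensors of length less than $n$, and it equals $U_n$ on those of length $n$. On the latter, the identity $b\,\Theta+\Theta\,b^0=0$ reads $\partial U_n=0$. So Lemma~\ref{lem:h} applies.
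\sk

With $c$ and $l$ as in the previous proof, induction shows that for $k\leq l$ the coefficient of $\hbar^k$ in $\Phi_n$ has order at most $c\,k-n+1$. This gives finiteness, and for $k=0$ it gives $\Phi_n=O(\hbar)$.
\end{proof}

Both recursions preserve the form degree in $W$. They also respect reality conditions. Put $\sigma(v)=-\overline v$ and $P^\sigma(v_1,\dots,v_n)=\pm\,\sigma P(\sigma v_n,\dots,\sigma v_1)$, where $\pm$ is the Koszul sign of the reversal.

\begin{propo}\label{propo:real}
If the calculus is Hermitian, then $b_n^\sigma=b_n$ and $\Phi_n^\sigma=\Phi_n$ for all $n$.
\end{propo}
\begin{proof}
We have $b_1^\sigma=b_1$, and Hermiticity is the equation $b_2^\sigma=b_2$. The map $P\mapsto P^\sigma$ is compatible with the sums defining $O_n$ and $U_n$. It commutes with $h$, because $K_n$ is real and commutes with permutations. The claim follows by induction.
\end{proof}

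\section{\label{sec:connections}Connections and curvature}
We now turn the higher products into a gauge theory. Cochains are extended to $V\otimes\Mat_N(\bbC)$ by multiplying the matrices in the order of the arguments, which preserves the identities of Theorems~\ref{theo:Ainfty} and~\ref{theo:Phi}.
\sk

Let $\fa\subseteq\Mat_N(\bbC)$ be an associative subalgebra, not necessarily unital, and let $G$ be the group generated by $\exp\fa$. A gauge field $A$ is an $\fa$-valued one-form, which represents the connection $\dd+A$ on a free module as in~\cite{BSS2}. A gauge parameter $\lambda$ is an $\fa$-valued function. A matter field $X$ is an element of $W$ with values in an $\fa$-sub-bimodule of $\Mat_N(\bbC)$. Taking $\fa$ in a diagonal block and $X$ in an off-diagonal block gives fundamental and antifundamental fields.
\sk

A local expression is a power series in $\hbar$ whose coefficients are polynomials in finite jets of the fields, depending smoothly on the point of $M$. We write $O(\hbar^sA^j)$ for terms of degree at least $s$ in $\hbar$ and at least $j$ in $A$. The classical gauge transformations of fields $(a,\varphi)$ are
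\begin{equation}
\delta^0_\lambda a=\dd_a\lambda:=\dd\lambda+[a,\lambda]~,\qquad\delta^0_\lambda\varphi=[\varphi,\lambda]~,
\end{equation}
and the classical curvature is $F^0(a)=\dd a+a\wedge a$.

\subsection{Gauge transformations and the Seiberg-Witten map}
For a finite sequence of cochains $(P_n)$ and $r\geq0$ we put
\begin{equation}
P^A_r(v_1,\dots,v_r)=\sum_{n_0,\dots,n_r\geq0}P_{r+n_0+\cdots+n_r}\big(A^{\otimes n_0},v_1,A^{\otimes n_1},\dots,v_r,A^{\otimes n_r}\big)~,
\end{equation}
with $P_0=0$. This is a local expression. No signs occur because $|A|=0$.

\begin{defi}\label{defi:gauge}
The curvature, the covariant derivative and the bracket of elements $u,v$ of odd degree are
\begin{equation}
F(A):=b^A_0~,\qquad D_A:=b^A_1~,\qquad[u,v]_A:=b_2^A(v,u)-b_2^A(u,v)~.
\end{equation}
The gauge transformations are $\delta_\lambda A:=D_A\lambda$ and $\delta_\lambda X:=[X,\lambda]_A$.
\end{defi}

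The $\delta_\lambda$ are ordinary vector fields on the space of fields. If the calculus is associative modulo $\hbar^s$, which is always true for $s=1$, then Theorem~\ref{theo:Ainfty}~(iii) gives
\begin{equation}\label{eqn:leading}
\begin{aligned}
F(A)&=\dd A+A\star A+O(\hbar^sA^3)~,\\
\delta_\lambda A&=\dd\lambda+A\star\lambda-\lambda\star A+O(\hbar^sA^2)~,\\
\delta_\lambda X&=X\star\lambda-\lambda\star X+O(\hbar^sA)~.
\end{aligned}
\end{equation}
For Hermitian calculi these operations preserve anti-Hermitian fields by Proposition~\ref{propo:real}, so they define a $U(N)$ theory.

\begin{theo}\label{theo:SW}
Put $\Psi_a:=\Phi_1^a$. The substitution
\begin{equation}\label{eqn:SWmap}
A=\Phi^a_0~,\qquad X=\Psi_a\varphi~,\qquad\widehat\lambda=\Psi_a\lambda
\end{equation}
is local and has a local inverse. It satisfies
\begin{equation}
F(A)=\Psi_aF^0(a)~,\qquad\delta_{\widehat\lambda}A=\delta^0_\lambda\big(\Phi_0^a\big)~,\qquad\delta_{\widehat\lambda}X=\delta^0_\lambda\big(\Psi_a\varphi\big)~.
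\end{equation}
\end{theo}
\begin{proof}
The substitution is the identity modulo $\hbar$, so it can be inverted by iteration. Inserting $a$ into the equations $\partial\Phi_n=U_n$ in all possible ways gives, for $n\geq0$,
\begin{equation}\label{eqn:twistedmorphism}
\sum_r\ \sum_{\substack{i_1+\cdots+i_r=n\\ i_1,\dots,i_r\geq1}}b_r^A\,(\Phi^a_{i_1}\otimes\cdots\otimes\Phi^a_{i_r})=\sum_{j=0}^{\min(n,2)}\Phi^a_{n+1-j}\circ(b^0)^a_j~.
\end{equation}
For $n=0$ this is the formula for $F(A)$. For $n=1$ and the argument $\lambda$ it reads
\begin{equation}
D_A\widehat\lambda=\Psi_a(\dd_a\lambda)+\Phi_2^a(F^0,\lambda)-\Phi_2^a(\lambda,F^0)~.
\end{equation}
The last two terms have level $1$ and a two-form argument, so they vanish by tameness. The remaining term is $\delta^0_\lambda(\Phi_0^a)$.
\sk

Now take $n=2$ with arguments $\lambda$ and $\varphi$. The terms containing $F^0$ again vanish by tameness. The expressions $\Phi_2^a(\lambda,\varphi)$, $\Phi_2^a(\varphi,\lambda)$ and $(b^0)_1^a\varphi$ vanish because $W$ is concentrated in one degree. We are left with
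\begin{equation}
b_2^A(\widehat\lambda,X)=-\Psi_a(\lambda\,\varphi)+\Phi_2^a(\dd_a\lambda,\varphi)~,\qquad
b_2^A(X,\widehat\lambda)=-\Psi_a(\varphi\,\lambda)-\Phi_2^a(\varphi,\dd_a\lambda)~.
\end{equation}
Their difference is $\delta^0_\lambda(\Psi_a\varphi)$.
\end{proof}

\subsection{Bianchi identity and closure}
\begin{lem}\label{lem:injective}
Let $Y$ be a local expression with values in gauge parameters, which depends linearly on a gauge parameter $\lambda$. If $\delta_YA=0$ identically, then $Y=0$. The same holds modulo any power of $\hbar$, and for any local transformation law $\delta_YA=\dd_AY+O(\hbar)$ that is linear in $Y$.
\end{lem}
\begin{proof}
The lowest nonzero coefficient of $Y$ would be parallel for $\dd_A$. If $\lambda$ has compact support in a coordinate ball, this coefficient vanishes outside that support, and hence on the whole ball. Every finite jet is the jet of such a $\lambda$.
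\end{proof}

\begin{theo}\label{theo:Bianchi}
For every gauge field $A$ one has
\begin{equation}
D_AF(A)=0~,\qquad\delta_\lambda F(A)=[F(A),\lambda]_A~,\qquad[\delta_\lambda,\delta_\mu]=\delta_{[\lambda,\mu]_A}~.
\end{equation}
The last identity holds on gauge fields and on matter fields, without the use of field equations.
\end{theo}
\begin{proof}
Inserting $A$ into $b\circ b=0$ gives $b^A\circ b^A=0$, where $b^A=\sum_{r\geq0}b_r^A$. In arity $0$ this is the Bianchi identity. In arity $1$ it gives $D_AD_A\lambda=[F(A),\lambda]_A$, whose left-hand side is $\delta_\lambda F(A)$. In arity $2$, on the arguments $(\lambda,\mu)$, the terms containing $F(A)$ have level $1$ and vanish by tameness. Thus
\begin{equation}
D_A\,b_2^A(\lambda,\mu)+b_2^A(D_A\lambda,\mu)-b_2^A(\lambda,D_A\mu)=0~.
\end{equation}
On the other hand $\delta_\lambda\delta_\mu A=b_2^A(D_A\lambda,\mu)+b_2^A(\mu,D_A\lambda)$. Antisymmetrizing both equations in $\lambda$ and $\mu$ gives $[\delta_\lambda,\delta_\mu]A=D_A[\lambda,\mu]_A$.
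\sk

By Theorem~\ref{theo:SW}, in the variables $(a,\varphi)$ each $\delta_\lambda$ is a classical gauge transformation whose parameter depends locally on $a$. A commutator of two such transformations is of the same kind. Hence $[\delta_\lambda,\delta_\mu]=\delta_Y$ on all fields for some local $Y$, and $Y=[\lambda,\mu]_A$ by Lemma~\ref{lem:injective}.
\end{proof}

The Jacobi identity for vector fields and Lemma~\ref{lem:injective} imply
\begin{equation}\label{eqn:Jacobi}
\sum_{\mathrm{cyc}}\Big(\delta_{\lambda_1}[\lambda_2,\lambda_3]_A+\big[\lambda_1,[\lambda_2,\lambda_3]_A\big]_A\Big)=0~.
\end{equation}

\begin{propo}\label{propo:strict}
If $\star$ is associative on functions, then $[\lambda,\mu]_A=\lambda\star\mu-\mu\star\lambda$. Conversely, if $\fa=\Mat_N(\bbC)$ with $N\geq2$ and the bracket of gauge parameters is independent of $A$, then $\star$ is associative on functions.
\end{propo}
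\begin{proof}
The first claim is Theorem~\ref{theo:Ainfty}~(iv). If the bracket is independent of $A$, then it is the star commutator, and (\ref{eqn:Jacobi}) is its Jacobi identity. In terms of matrix units, the Jacobiator of $f_1\,e_{11}$, $f_2\,e_{12}$ and $f_3\,e_{22}$ is $\pm e_{12}$ times the associator of $f_1,f_2,f_3$.
\end{proof}

\begin{ex}
Take the $R$-flux calculus and $N=1$. On $\Omega^0$-valued parts we have $h=\kappa$, and $K_3(A\otimes\lambda\otimes\mu)=\frac13\,KA\otimes\lambda\otimes\mu$. So (\ref{eqn:Rflux}) gives $b_3(A,\lambda,\mu)=-\frac{\hbar^2}{6}\,R^{ijk}A_i\,\partial_j\lambda\,\partial_k\mu+O(\hbar^3)$. The other two positions of $A$ contribute the same amount, and therefore
\begin{equation}
[\lambda,\mu]_A=\lambda\star\mu-\mu\star\lambda+\hbar^2\,R^{ijk}A_i\,\partial_j\lambda\,\partial_k\mu+O(\hbar^3)+O(A^2)~.
\end{equation}
This is the correction familiar from~\cite{BBKL}. Its variation cancels the Jacobiator in (\ref{eqn:Jacobi}).
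\end{ex}

\subsection{Radial gauge and uniqueness}
In this subsection $G$ may be any connected matrix Lie group, with Lie algebra $\fg$. Fix $z\in M$ and let $\fg_1$ be the Lie algebra of infinite jets of $\fg$-valued functions vanishing at $z$. Let $\Sigma$ be the space of jets of gauge fields in the radial (Fock-Schwinger) gauge $\iota_\eta a=0$. We write $a^g=g^{-1}a\,g+g^{-1}\dd g$ and $\varphi^g=g^{-1}\varphi\,g$.

\begin{lem}\label{lem:radial}
For every jet $a$ at $z$ there is a unique $\xi\in\fg_1$ such that $a^{\exp\xi}\in\Sigma$. Its Taylor coefficients are polynomials without constant term in those of $a$. Hence $(s,\zeta)\mapsto s^{\exp\zeta}$ identifies $\Sigma\times\fg_1$ with the space of all jets of gauge fields, polynomially in both directions and equivariantly for constant elements of $G$.
\end{lem}
\begin{proof}
For $l\geq1$, the part of degree $l$ of $\iota_\eta\,a^{\exp\xi}=0$ reads $l\,\xi_l+(\iota_\eta a)_l+\cdots=0$. The omitted terms are iterated commutators of Taylor components of $\iota_\eta a$ and of $\xi_1,\dots,\xi_{l-1}$. This determines $\xi_l$ recursively.
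\end{proof}

\begin{theo}\label{theo:unique}
Let $\delta_\lambda A=\dd_A\lambda+O(\hbar)$ be any $G$-equivariant local transformation law for $\fg$-valued one-forms which is linear in $\lambda$ and undeformed for constant $\lambda$. Suppose that $[\delta_\lambda,\delta_\mu]=\delta_{[\lambda,\mu]_A}$ for some local bilinear expression $[\lambda,\mu]_A$. Then $\delta$ is mapped to $\delta^0$ by a local substitution $A=a+O(\hbar)$, $\widehat\lambda=\lambda+O(\hbar)$.
\end{theo}
\begin{proof}
Gauge parameters act on local $\fg$-valued forms $P(A)$ by $\lambda\cdot P=\delta^0_\lambda P+[\lambda,P]$. Let $\gamma$ be the Chevalley-Eilenberg differential of this action. Consider the subcomplex of local, $G$-equivariant cochains which vanish when one parameter is constant. We claim that it is exact in positive degrees.
\sk

At the point $z$, such a cochain is an alternating form on $\fg_1$ with values in polynomial functions of the jet of $A$. In the coordinates of Lemma~\ref{lem:radial}, $\fg_1$ acts by the left-invariant vector fields of $\exp\fg_1$. The finite jet quotients of this group are unipotent, so left-invariant forms are a basis of the polynomial differential forms over the polynomial functions. Thus $\gamma$ becomes the de~Rham differential on polynomial forms in $\zeta\in\fg_1$, with $s\in\Sigma$ as a parameter. The Poincar\'e homotopy for the rescaling of $\zeta$ is $G$-equivariant and smooth in $z$. This proves the claim.
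\sk

Suppose now that $\delta_\lambda A=\dd_A\lambda+\hbar^k\rho(\lambda)+O(\hbar^{k+1})$ with $k\geq1$. By Lemma~\ref{lem:injective} we have $[\lambda,\mu]_A=[\lambda,\mu]+\hbar^kC(\lambda,\mu)+O(\hbar^{k+1})$, with $C$ antisymmetric and equivariant. For constant $\lambda$, equivariance gives $[\delta_\lambda,\delta_\mu]=\delta_{[\lambda,\mu]}$, so $C$ belongs to our subcomplex. At order $\hbar^k$ the identity (\ref{eqn:Jacobi}) reads $\gamma C=0$, and hence $C=\gamma\Lambda$. Replacing $\delta_\lambda$ by $\delta_{\lambda-\hbar^k\Lambda(\lambda)}$ changes $C$ to $C-\gamma\Lambda=0$.
\sk

After this replacement, closure at order $\hbar^k$ reads $\gamma\rho=0$, so $\rho(\lambda)=\lambda\cdot Q$ for an equivariant local $Q$. The field $a=A-\hbar^kQ(A)$ then satisfies $\delta_\lambda a=\dd_a\lambda+O(\hbar^{k+1})$. Both substitutions preserve the hypotheses and are the identity modulo $\hbar^k$. Their composition over all $k$ converges $\hbar$-adically.
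\end{proof}

This answers the uniqueness question of~\cite{BBKT} for gauge transformations whose constant parameters act classically. In particular, up to redefinitions, the transformations of gauge fields in Definition~\ref{defi:gauge} do not depend on the affine connection.

\section{\label{sec:actions}Action functionals}
Composing a classical action with the inverse of (\ref{eqn:SWmap}) gives an invariant functional, but in general not the one we want: for the Moyal product it would return ordinary Yang-Mills theory. In this section we start instead from a given nonassociative action and correct it only where its invariance fails.

\subsection{Gauge invariant completion}
Fix finitely many matter fields, denoted collectively by $X$. We call a functional $S=\int L(A,X)$ admissible if $L$ is a local $m$-form, every term of $L$ contains a matter field, and $S$ is invariant under constant elements of $G$. It is evaluated on compactly supported matter fields. For example, the integrated trace of any bracketed $\star$-product of fields and their differentials is admissible, if it contains a matter field and has form degree $m$.

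\begin{theo}\label{theo:main}
For every star calculus there is a linear map $S\mapsto S^\sharp$ on admissible functionals with the following properties:
\begin{itemize}
\item[(i)] $\delta_\lambda S^\sharp=0$ for all gauge parameters $\lambda$.
\item[(ii)] If $\delta_\lambda S=O(\hbar^sA^j)$ for all $\lambda$, then $S^\sharp-S=O(\hbar^sA^{j+1})$.
\end{itemize}
In particular, $S^\sharp=S$ if and only if $S$ is gauge invariant.
\end{theo}
\begin{proof}
The substitution (\ref{eqn:SWmap}) and its inverse commute with constant elements of $G$, are linear in the matter fields, and map $O(\hbar^sA^j)$ to $O(\hbar^sa^j)$ and back. By Theorem~\ref{theo:SW} it therefore suffices to prove the statement for functionals $S(a,\varphi)$ and the transformations $\delta^0$.
\sk

Let $P(a,\varphi)$ be a $G$-equivariant local expression, whose values are differential forms with coefficients in a representation of $G$. Define
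\begin{equation}
(\Pi P)(a,\varphi)(z):=P\big(a^{\exp\xi},\varphi^{\exp\xi}\big)(z)~,
\end{equation}
where $\xi$ is obtained from the jet of $a$ at $z$ by Lemma~\ref{lem:radial}. This is again a local expression. Under a smooth gauge transformation $u:M\to G$, the uniqueness in that lemma shows that $\exp\xi$ is replaced by $u^{-1}\,\exp\xi\ u(z)$. The arguments of $P$ then change by the constant $u(z)$. Hence $\Pi P$ is covariant under all gauge transformations. Moreover,
\begin{equation}\label{eqn:difference}
(\Pi P-P)(a,\varphi)(z)=\int_0^1(\delta^0_\xi P)\big(a^{\exp t\xi},\varphi^{\exp t\xi}\big)(z)\ \dd t~,
\end{equation}
where $\xi$ is held fixed in the variation $\delta^0_\xi$.
\sk

Write $S=\sum_{k\geq1}S_k$ with $S_k$ homogeneous of degree $k$ in $\varphi$. Let $\EE_k$ be the variational derivative of $S_k$ with respect to $\varphi$, so that the derivative of $S_k$ in a direction $\chi$ is $\int(\chi,\EE_k)$, with $(\,\cdot\,,\,\cdot\,)$ the pointwise duality pairing. Then $\EE_k$ is local and $G$-equivariant, and $k\,S_k=\int(\varphi,\EE_k)$ by Euler's identity. We define
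\begin{equation}\label{eqn:sharp}
S^\sharp:=\sum_{k\geq1}\frac1k\int(\varphi,\Pi\,\EE_k)~.
\end{equation}
The integrand is gauge invariant, which proves (i).
\sk

For (ii), note that $\delta^0_\lambda$ preserves the degree in $\varphi$, so the hypothesis holds for each $S_k$. The derivative of $\delta^0_\lambda S_k$ in the direction $\chi$ is
\begin{equation}
\int(\chi,\delta^0_\lambda\EE_k)+\int\big([\chi,\lambda],\EE_k\big)~.
\end{equation}
As $\chi$ is arbitrary, it follows that $(\delta^0_\lambda\EE_k)(z)=O(\hbar^sa^j)$ whenever $\lambda(z)=0$. In (\ref{eqn:difference}) we have $\xi(z)=0$, and both $\xi$ and $a^{\exp t\xi}$ are $O(a)$. Since $\delta^0_\xi\EE_k$ is linear in $\xi$, we conclude that $\Pi\,\EE_k-\EE_k=O(\hbar^sa^{j+1})$. This proves (ii).
\end{proof}

\begin{rem}\label{rem:global}
In the variables $(a,\varphi)$ the Lagrangian in (\ref{eqn:sharp}) is strictly invariant under finite gauge transformations. It can therefore be restricted to any Lie subgroup of $G$, and it is globally defined on nontrivial principal bundles. Its real part is invariant as well. Gauge invariance alone does not single out $S^\sharp$, since one may always add further invariant terms. A change of the affine connection used in the construction may add such terms.
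\end{rem}

\subsection{Yang-Mills and Chern-Simons theory}
Let $\fa=\Mat_N(\bbC)$ and let $*$ be the Hodge operator of a pseudo-Riemannian metric. For two-forms put $\langle B,B'\rangle=\int\Tr(B\wedge*B')$. We call this pairing $\star$-invariant if $B\mapsto B\star\lambda-\lambda\star B$ is skew-adjoint for every $\lambda$.

\begin{cor}\label{cor:YM}
For every star calculus and every metric there is a local gauge invariant action
\begin{equation}
S_{\mathrm{YM}}(A)=\tfrac12\,\langle F_\star,F_\star\rangle+O(\hbar\,A^3)~.
\end{equation}
If the pairing is $\star$-invariant and the calculus is associative modulo $\hbar^s$, the correction is $O(\hbar^sA^4)$.
\end{cor}
\begin{proof}
Introduce a matter two-form $B$ and apply Theorem~\ref{theo:main} to $S_1=\langle B,F_\star\rangle$ and $S_2=\frac12\langle B,B\rangle$. By (\ref{eqn:leading}) we have $\delta_\lambda S_1=O(\hbar A)$ and $\delta_\lambda S_2=O(\hbar)$. Therefore
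\begin{equation}
S_1^\sharp-S_2^\sharp=\langle B,\widetilde F\rangle-\tfrac12\,\langle B,QB\rangle~,
\end{equation}
where $\widetilde F=F_\star+O(\hbar A^2)$, and $Q=\id+O(\hbar A)$ is a symmetric local operator. The inverse of $Q$ is local too. The stationary value in $B$ is $S_{\mathrm{YM}}=\frac12\langle\widetilde F,Q^{-1}\widetilde F\rangle$. It is invariant because $S_1^\sharp-S_2^\sharp$ is invariant and its variation in $B$ vanishes at the stationary point.
\sk

Under the additional hypotheses, (\ref{eqn:leading}) gives $\delta_\lambda F_\star=F_\star\star\lambda-\lambda\star F_\star+O(\hbar^sA^2)$. Hence $\delta_\lambda S_1=O(\hbar^sA^2)$ and $\delta_\lambda S_2=O(\hbar^sA)$, so that $\widetilde F=F_\star+O(\hbar^sA^3)$ and $Q=\id+O(\hbar^sA^2)$.
\end{proof}

\begin{ex}
For the Moyal product and a constant metric we recover the usual noncommutative Yang-Mills action. The vector fields in the $R$-flux twist preserve the metric $\dd x^i\,\dd p_i$, so with this metric the pairing is $\star$-invariant by (\ref{eqn:cyclic}). The correction is then $O(\hbar^2A^4)$, and the cubic vertex is exactly the one given by the nonassociative product. For an associative star product without a trace, Propositions~\ref{propo:extension} and~\ref{propo:strict} show that $S_{\mathrm{YM}}$ is still invariant under transformations which close on the star commutator.
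\end{ex}

The restored symmetry ensures that the field equations are not overdetermined.

\begin{propo}
Let $M$ be Minkowski space of dimension $m\geq2$, with any star calculus. Every smooth solution $a_0$ of the classical Yang-Mills equations is the value at $\hbar=0$ of a formal solution of the field equations of $S_{\mathrm{YM}}$.
\end{propo}
\begin{proof}
We use the variable $a$. Suppose that $a=a_0+O(\hbar)$ solves the field equations up to an error $\hbar^kJ+O(\hbar^{k+1})$. Let $\nabla$ be the covariant derivative of $a_0$. The Noether identity of the invariant action gives $\nabla^\nu J_\nu=0$. We have to solve $\mathcal L\alpha=-J$, where
\begin{equation}
(\mathcal L\alpha)_\nu=\nabla^\mu(\nabla_\mu\alpha_\nu-\nabla_\nu\alpha_\mu)+[\alpha^\mu,F^0_{\mu\nu}(a_0)]
\end{equation}
is the linearized classical operator. It satisfies $\nabla^\nu(\mathcal L\alpha)_\nu=0$.
\sk

Put $\chi=\nabla^\mu\alpha_\mu$ and solve the linear wave equation $\mathcal L\alpha+\nabla\chi=-J$. At $t=0$ take $\alpha=0$ and $\partial_t\alpha_0=0$, and choose $\partial_t\alpha_i$ with $\nabla^i\partial_t\alpha_i=J_0$, which is possible by integrating along one spatial direction. Then $\chi$ and $\nabla_0\chi$ vanish at $t=0$, and $\nabla^\nu\nabla_\nu\chi=0$. Hence $\chi=0$, and $a+\hbar^k\alpha$ is a solution to the next order.
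\end{proof}

\begin{rem}
For $m=3$, the classical Chern-Simons action of $a$, expressed in terms of $A$, is a local gauge invariant action. By Theorem~\ref{theo:SW} its critical points are exactly the solutions of $F(A)=0$. Together with Corollary~\ref{cor:YM}, this gives Lagrangian theories of both kinds sought in~\cite{BBKL}, to all orders and in every rank.
\end{rem}

\subsection{Einstein-Cartan geometry}
Let $m\geq3$ and let $\gamma_a$ be the gamma-matrices of an irreducible Clifford module of dimension $N-1$, placed in the upper left block of $\Mat_N(\bbC)$. Let $\fa$ be the span of their even products. The spin connection $\omega$ is a gauge field, so the Lorentz algebra is enlarged to $\fa$ as in~\cite{AC}. The matter fields are the vielbein $E$, a one-form with values in the span of the odd products, together with a column $\psi$ and a row $\overline\psi$ of functions. Up to normalization, the action proposed in~\cite[Section~5.2]{BSS} is $S_{\mathrm{EC}}=S_{\mathrm{grav}}+S_{\mathrm{Dirac}}$, where
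\begin{equation}\label{eqn:EC}
\begin{aligned}
S_{\mathrm{grav}}&=\sqrt{-1}\int\Tr\big(\mathcal R\star\underbrace{E\star\cdots\star E}_{m-2}\ \gamma_5\big)~,\\
S_{\mathrm{Dirac}}&=-\int\Tr\Big(\big(D\psi\star\overline\psi-\psi\star D\overline\psi\,\big)\star\underbrace{E\star\cdots\star E}_{m-1}\ \gamma_5\Big)~.
\end{aligned}
\end{equation}
Here $D\psi=\dd\psi+\omega\star\psi$ and $D\overline\psi=\dd\overline\psi-\overline\psi\star\omega$. The chirality matrix $\gamma_5$ commutes with $\fa$ and is omitted for odd $m$. The products may be bracketed in any way. For $\mathcal R$ we allow either $F_\star(\omega)$, as in~\cite{AC}, or, when the calculus comes from a twist, one half of the braided commutator curvature of~\cite{BSS}. Both are $G$-equivariant, have the form $\dd\omega+O(\omega^2)$, and reduce to the classical curvature at $\hbar=0$.

\begin{theo}\label{theo:EC}
For every star calculus, in particular for every cochain twist, and for every bracketing of (\ref{eqn:EC}), the action $S^\sharp_{\mathrm{EC}}$ has the following properties:
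\begin{itemize}
\item[(i)] It is invariant under the deformed local Lorentz transformations $\delta_\lambda$, which close off shell.
\item[(ii)] One has $S_{\mathrm{grav}}^\sharp-S_{\mathrm{grav}}=O(\hbar\,\omega^2)$ and $S_{\mathrm{Dirac}}^\sharp-S_{\mathrm{Dirac}}=O(\hbar\,\omega)$.
\item[(iii)] If $\mathcal R=F_\star(\omega)$, the first identity in (\ref{eqn:cyclic}) holds and the calculus is associative modulo $\hbar^s$, then $S^\sharp_{\mathrm{EC}}-S_{\mathrm{EC}}=O(\hbar^s)$.
\item[(iv)] Through (\ref{eqn:SWmap}) it defines a deformation of classical Einstein-Cartan theory with the classical field content, which is invariant under ordinary local Lorentz transformations.
\end{itemize}
\end{theo}
\begin{proof}
Both functionals in (\ref{eqn:EC}) are admissible, so (i) follows from Theorems~\ref{theo:main} and~\ref{theo:Bianchi}. Both are invariant at $\hbar=0$. In addition $\mathcal R$ and $\delta_\lambda\mathcal R$ vanish at $\omega=0$, so $\delta_\lambda S_{\mathrm{grav}}=O(\hbar\,\omega)$. Now (ii) follows from Theorem~\ref{theo:main}~(ii).
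\sk

Under the hypotheses of (iii), the formulas (\ref{eqn:leading}) show that modulo $\hbar^s$ each $\star$-product $Z$ in (\ref{eqn:EC}) varies by $Z\star\lambda-\lambda\star Z$. This contributes $\int\Tr([Z,\lambda]\,\gamma_5)=0$, and Theorem~\ref{theo:main}~(ii) applies again. For (iv), restrict the variables $(a,\varphi)$ to a connection with values in the spin Lie algebra, a vielbein $e^a\gamma_a$ and a Dirac field with its conjugate. This set of fields is preserved by ordinary local Lorentz transformations, so the claim follows from Remark~\ref{rem:global}.
\end{proof}

By (iii), the action of~\cite{AC} for abelian cocycle twists is left unchanged, and for the $R$-flux twist the corrections to the same formula begin at order $\hbar^2$. Local Lorentz symmetry therefore excludes no bracketing.
\sk

We conclude with a second completion of pure gravity. We now substitute classical fields $e^a$ and $\omega^{ab}$ directly into $S_{\mathrm{grav}}$, assume that $e$ is invertible, and allow local expressions to contain its inverse. Actions are understood as Lagrangians modulo exact forms. Let $S_0$ be the value of $S_{\mathrm{grav}}$ at $\hbar=0$.

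\begin{propo}\label{propo:covariant}
For every star calculus and every bracketing there is a local one-form $Z^{ab}(e,\omega)=O(\hbar)$, linear in $\omega$, such that
\begin{equation}\label{eqn:flat}
S_0(e,\omega+Z)=S_{\mathrm{grav}}(e,\omega)+O(\hbar\,\omega^2)~.
\end{equation}
The left-hand side has both deformed local Lorentz transformations and deformed diffeomorphisms as gauge symmetries, and it is equivalent to classical gravity.
\end{propo}
\begin{proof}
Evaluating the trace, the part of $S_{\mathrm{grav}}$ linear in $\omega$ is a nonzero multiple of
\begin{equation}
\int\epsilon_{abc_1\cdots c_{m-2}}\,P\big(\dd\omega^{ab},e^{c_1},\dots,e^{c_{m-2}}\big)~,
\end{equation}
where $P$ is the iterated $\star$-product. The equation $\partial\Phi_2=b_2^0-b_2$ says that $\star$ and $\wedge$ are homotopic chain maps. Hence $P$ is homotopic to the iterated exterior product, by a multidifferential homotopy which is $O(\hbar)$. Since $\dd\omega^{ab}$ is closed, integration by parts gives
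\begin{equation}
S_{\mathrm{grav}}-S_0=\int\dd e^c\wedge Y_c+O(\hbar\,\omega^2)~,
\end{equation}
with local $(m-2)$-forms $Y_c=O(\hbar)$ which are linear in $\omega$. For $Z$ as in the statement, $S_0(e,\omega+Z)-S_0(e,\omega)$ has the same form, with $Y_c$ replaced by a nonzero multiple of
\begin{equation}
\epsilon_{abc\,c_2\cdots c_{m-2}}\,Z^{ab}\wedge e^{c_2}\wedge\cdots\wedge e^{c_{m-2}}~.
\end{equation}
This is a pointwise linear function of $Z$, between spaces of equal dimension $m^2(m-1)/2$. Its transpose is injective for $m\geq3$: that is the standard fact that the classical field equation of $\omega$ forces the torsion to vanish. So we can solve for $Z$, which gives (\ref{eqn:flat}). Finally, $(e,\omega)\mapsto(e,\omega+Z)$ is the identity modulo $\hbar$. It thus has a local inverse, which transports all gauge symmetries and solutions of $S_0$.
\end{proof}

\begin{rem}
The completion in Theorem~\ref{theo:EC} extends the known associative theory, but diffeomorphisms preserve it in general only when they also move the calculus and the affine connection. The completion in Proposition~\ref{propo:covariant} has all the classical gauge symmetries, but the flux can be removed from it by a change of variables. We have not constructed a theory in which diffeomorphisms are gauge symmetries and a fixed background flux cannot be removed.
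\end{rem}

\end{document}
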